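\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\law}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\var}{\mathrm{Var}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}

\title{The exact order of translated Poisson\\ approximation for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be a sum of $n$ integer valued random variables whose distributions are governed by a positive recurrent Markov chain with countably many states. We bound the total variation distance between $\law(W_n)$ and an arbitrary translated Poisson distribution from above and from below, assuming only that the centred sum over one cycle has finite variance. In the aperiodic case the two bounds agree up to a term involving the return times alone, and the lower bound holds for the Kolmogorov distance. We deduce necessary and sufficient conditions for the rate $O(n^{-1/2})$, find the exact constant under third moments, and identify the chains for which a Berry--Esseen bound always implies the same bound in total variation. This settles the countable case left open by Barbour and Lindvall, and corrects their aperiodicity condition.
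\end{abstract}

\section{Introduction}\label{intro}

When an integer valued sum is to be approximated in total variation, the translated Poisson distributions take the place of the normal family. For $a\in\RR$ and $v\ge0$, let $\TP(a,v)$ be the Poisson distribution with mean $\lambda:=a-\lfloor a-v\rfloor$, shifted by $\lfloor a-v\rfloor$. Its mean is $a$ and its variance is $\lambda\in[v,v+1)$. We write $\|\nu\|:=\sum_w|\nu\{w\}|$ for the total variation norm on $\ZZ$, and $d_K$ for the Kolmogorov distance. For independent summands, total variation bounds of Berry--Esseen order were obtained by Barbour \& Xia (1999), \v Cekanavi\v cius \& Vaitkus (2001) and Barbour \& \v Cekanavi\v cius (2002). R\"ollin (2005) treated conditionally independent summands.

Barbour \& Lindvall (2006) studied the following model. Let $X=(X_i)_{i\ge0}$ be an irreducible, aperiodic, positive recurrent Markov chain on a set $E$, with reference state $0$. Given $X$, the integer valued variables $Y_i$ are independent, and the distribution of $Y_i$ is determined by the value of $X_i$. Put $W_n:=\sum_{i=1}^nY_i$. Let $\tau$ be the length of a cycle between successive visits to $0$, and $\xi$ the sum of the $Y_i$ over that cycle. Their main result states that
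\begin{equation}\label{BL}
\|\law(W_n)-\TP(\ex W_n,\var W_n)\|=O(n^{-1/2})
\end{equation}
if $E$ is finite, the $Y_i$ have third moments, and $\law(\xi)$ is aperiodic. They left the case of countable $E$ open, and suggested that it would be accessible under uniform bounds on the hitting times. In this paper $E$ is countable, and no such bounds are assumed.

The arithmetic condition has to be changed first. Let the $X_i$ be fair coin tosses, and let the $Y_i$ be fair signs independent of $X$. Then $\xi$ takes every integer value, but $W_n\equiv n\pmod 2$, so that \eqref{BL} is false. What matters, as in the local limit theorem of Kolmogorov (1949), is the subgroup of $\ZZ^2$ generated by the support of the \emph{pair} $(\tau,\xi)$. We denote its index by $d$, and call $d=1$ the aperiodic case.

Our results are Theorems \ref{T1}--\ref{T4}. To describe them, suppose that $\zeta:=\xi-\mu\tau$ has mean zero and finite variance, and that $d=1$. Theorem \ref{T1} shows that, for any initial distribution, all large $n$ and \emph{all} $a,v$,
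\begin{equation}\label{two}
\begin{split}
c\,\Delta_n(a,v)-C\rho_n&\le d_K\bigl(\law(W_n),\TP(a,v)\bigr)\\
&\le\|\law(W_n)-\TP(a,v)\|\le C\{\Delta_n(a,v)+\rho_n\},
\end{split}
\end{equation}
where
\[
\Delta_n(a,v)=n\,\ex\Bigl(1\wedge\frac{\zeta^4}{n^2}\Bigr)+\ex\Bigl(1\wedge\frac{V^4}{n^2}\Bigr)
+\frac{|\kappa_n-v_n|}{n^{3/2}}+1\wedge\Bigl(\frac{|a-a_n|}{\sqrt n}+\frac{|v-v_n|}n\Bigr).
\]
Here $V$ is the contribution of the two incomplete cycles, and $a_n,v_n,\kappa_n$ are explicit truncated cumulants. The term $\rho_n\to0$ depends only on the times of the visits to $0$, and is $O(1/n)$ if $\ex\tau^2<\infty$ and the first visit has finite mean. The case $d\ge2$ is covered as well. For a stationary chain, the consequences are as follows.
\begin{itemize}
\item If $\pr(\tau>n)=O(n^{-3/2})$, we obtain necessary and sufficient conditions for the rate $O(n^{-1/2})$, with no prior moment assumption on the $Y_i$ (Theorem \ref{T2}).
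\item Under third moments, we find the limit of $\sqrt n$ times the distance in \eqref{BL} (Theorem \ref{T3}).
\item It is natural to hope that, when $d=1$, the rate $O(n^{-1/2})$ in $d_K$ always implies the same rate in total variation. This is true for precisely those chains with $\pr(\tau>n)=O(n^{-3/2})$. Also, \eqref{BL} holds for all bounded summands with $d=1$ if and only if $\ex\tau^3<\infty$ (Theorem \ref{T4}).
\end{itemize}

The form of \eqref{two} is modelled on the theory for independent summands and the Kolmogorov distance, due to Ibragimov (1966), Hall (1982) and Hall \& Barbour (1984). In particular, the use of a test function of fourth order for the lower bound comes from that theory. We do not use Stein's method. Instead, we expand the renewal equation for $\law(W_n)$ around a normal solution, with a remainder that is quadratic in the error made in a single cycle. To pass to total variation we extract a binomial component, in the manner of McDonald (1979) and R\"ollin (2005), and then apply Lindeberg's replacement argument.

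Section \ref{tp} collects what is needed about translated Poisson distributions and smooth test functions. Section \ref{cyc} contains the estimates for the cycles of the chain. The theorems are proved in Section \ref{main}, which ends with a comparison with earlier work.

\section{Translated Poisson approximation}\label{tp}

Throughout, $n$ is large. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\lesssim$, may depend on the law of $(X,Y)$, but not on $n$, $a$ or $v$.

Products of measures on $\RR$ are convolutions. We write $\delta_x$ for the point mass at $x$, $1$ for $\delta_0$, $N_s$ for the centred normal law with variance $s$, and $D$ for the functional $f\mapsto f'(0)$. For a polynomial $\nu$ in $D$ whose coefficients are finite complex measures, put
\[
|\nu|_q:=\sup\{|\nu(f)|:\ \|f^{(j)}\|_\infty\le1,\ 0\le j\le q\},\qquad \hat\nu(\theta):=\nu(e^{i\theta\,\cdot}).
\]
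Then $|\nu\nu'|_{q+q'}\le|\nu|_q|\nu'|_{q'}$. We write $\nu=O_*(\eps)$ if $|\nu|_q\lesssim\eps$ for some fixed $q$. This implies that $\hat\nu(\theta)=O(\eps)$ for bounded $\theta$. By Taylor's theorem, for $s,s'\ge0$,
\begin{equation}\label{taylor}
\begin{gathered}
\delta_x=\sum_{j<k}\frac{x^jD^j}{j!}+O_*(|x|^k),\qquad
N_{s'}=N_s\{1+\tfrac12(s'-s)D^2\}+O_*((s'-s)^2),\\
\delta_xN_{s'}-N_s=O_*\bigl(1\wedge(|x|+|s'-s|)\bigr).
\end{gathered}
\end{equation}

Fix a centre $w_0\in\RR$, and put $y_w:=(w-w_0)/\sqrt n$. If $\nu$ has a continuous density $g$, let $[\nu]$ be the measure on $\ZZ$ with masses $n^{-1/2}g(y_w)$. In the next three lemmas, $s$ ranges over a compact subset of $(0,\infty)$.

\begin{lemma}\label{grid}
For each $q$, we have $\|[N_s\nu]\|\lesssim|\nu|_q$, uniformly in $n$, $w_0$ and $s$.
\end{lemma}

\proof
Let $\varphi_s$ be the density of $N_s$. If $|h|\le1$ on $\ZZ$, then $[N_s\nu](h)=\nu(f)$, where $f(y):=n^{-1/2}\sum_wh(w)\varphi_s(y_w-y)$. Each derivative of $f$ is bounded uniformly in $h$, $n$, $w_0$ and $s$.
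\ep

We use two classical local expansions, both consequences of Stirling's formula (cf.\ Petrov 1975, Chapter VII). With $\varphi:=\varphi_1$ and $z_j:=(j-\lambda)/\sqrt\lambda$, they are
\begin{align}
\sum_{j\in\ZZ}\Bigl|\Po(\lambda)\{j\}-\frac{\varphi(z_j)}{\sqrt\lambda}\Bigl(1+\frac{z_j^3-3z_j}{6\sqrt\lambda}\Bigr)\Bigr|&=O(1/\lambda),\label{pois}\\
\sum_{j\in\ZZ}\bigl|\Bi(k,\tfrac12)\{j\}-\varphi_{k/4}(j-k/2)\bigr|&=O(1/k).\label{binom}
\end{align}

\begin{lemma}\label{TPexp}
Suppose that $(a-w_0)/\sqrt n=y+h_1$ and $v/n=s+h_2$, where $|h_1|\le1$ and $|h_2|\le s/2$. Put $\eps:=h_1^2+h_2^2+1/n$ and
\[
\nu:=\delta_yN_s\bigl(1+h_1D+\tfrac12h_2D^2+\tfrac16vn^{-3/2}D^3\bigr).
\]
Then $\|\TP(a,v)-[\nu]\|\lesssim\eps$. Moreover, for bounded $\theta$, the image of $\TP(a,v)$ under $w\mapsto y_w$ has characteristic function $\hat\nu(\theta)+O(\eps)$.
\end{lemma}

\proof
By \eqref{pois}, $\TP(a,v)$ is within $O(1/n)$ of $[\delta_{y+h_1}N_{\lambda/n}(1+\frac16\lambda n^{-3/2}D^3)]$. Take out the factor $N_{s/4}$, expand the rest by \eqref{taylor}, and apply Lemma \ref{grid}. For the second assertion, expand $\exp\{i\theta(y+h_1)+\lambda(e^{i\theta/\sqrt n}-1-i\theta/\sqrt n)\}$.
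\ep

The last lemma of this section is used for lower bounds.

\begin{lemma}\label{test}
Let $\psi$ be smooth with compact support. For probability measures $P,P'$ and $|y|\le1$,
\[
\Bigl|\int(\hat P-\hat P')(\theta)\,e^{-i\theta y+s\theta^2/2}\psi(\theta)\,d\theta\Bigr|\le C_\psi\,d_K(P,P').
\]
There is such a function $\psi_*$ with $\int\psi_*=1$, $\int\theta^j\psi_*(\theta)\,d\theta=0$ for $j=1,2,3$, and
\[
1-\int e^{i\theta x}\psi_*(\theta)\,d\theta\ge c(1\wedge x^4),\qquad x\in\RR .
\]
\end{lemma}

\proof
The first integral is $(P-P')(f)$ for a Schwartz function $f$ with $\int|f'|\le C_\psi$, and we integrate by parts. Next, let $\psi_0$ be a smooth even probability density with compact support, and put $\psi_*(\theta):=\frac23\psi_0(\theta/2)-\frac1{12}\psi_0(\theta/4)$. Then
\[
1-\int e^{i\theta x}\psi_*(\theta)\,d\theta=\frac83\int\sin^4(\theta x)\psi_0(\theta)\,d\theta .
\]
The right side is of exact order $x^4$ at $0$, is positive elsewhere, and tends to $1$ at infinity.
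\ep

\section{The Markov chain cycles}\label{cyc}

Let $S_0<S_1<\cdots$ be the times $k\ge0$ at which $X_k=0$, and let $\pr^0$ refer to the chain started in $0$. The cycles $(Y_i:S_{j-1}<i\le S_j)$, $j\ge1$, are independent and identically distributed, and are independent of the initial stretch $(Y_i:1\le i\le S_0)$. A generic cycle has length $\tau$ and sum $\xi$, and $m:=\ex\tau<\infty$. The last, incomplete cycle is described by a pair $(\tau',\xi')$, independent of $(X,Y)$, with
\[
\pr(\tau'=l,\ \xi'=w):=m^{-1}\pr^0(S_1>l,\ W_l=w),\qquad l\ge0 .
\]
Splitting at the first and last visits to $0$ gives
\begin{equation}\label{split}
\pr(W_k=w,\ S_0\le k)=m\sum_{j,w'}\pr^0(X_j=0,W_j=w')\,\pr(S_0+\tau'=k-j,\ W_{S_0}+\xi'=w-w').
\end{equation}
Define
\[
\rho_n:=\ex\{\tau(1\wedge\tau/n)\}+\ex(1\wedge S_0/n).
\]
Then $\rho_n\to0$ and, for each fixed $\alpha>0$,
\begin{equation}\label{rho}
n^{-1}+n\pr(\tau>\alpha n)+\ex[\tau;\tau>\alpha n]+n^{-1}\ex[\tau^2;\tau\le n]+\ex\{1\wedge(S_0+\tau')/n\}\lesssim\rho_n .
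\end{equation}

Since $X$ is aperiodic, the group generated by the support of $(\tau,\xi)$ contains a point $(1,r)$. Unless $\xi/\tau$ is constant, the group is therefore
\[
\{(k,w)\in\ZZ^2:\ w\equiv rk\pmod d\}
\]
for some $d\ge1$. Complete cycles do not change $W_k-rk$ modulo $d$. The incomplete ones contribute the independent residues
\[
R_A:=W_{S_0}-rS_0,\qquad R_B:=\xi'-r\tau'\pmod d .
\]

If $X$ is stationary, the cycle containing the origin is length biased. Precisely, $(S_0,W_{S_0})$ can be realized together with a pair $(\tau'',\xi'')$ so that their joint law is
\begin{equation}\label{stat}
m^{-1}\ex^0\sum_{k=1}^{S_1}\delta_{((S_1-k,\,W_{S_1}-W_k),\,(k,\,W_k))}.
\end{equation}
Here $\law(\tau'',\xi'')=\law(\tau',\xi')+m^{-1}\{\law(\tau,\xi)-\delta_{(0,0)}\}$. It follows that $\pr(S_0=j)=\pr(\tau>j)/m$, and that $R_A$ is distributed as $-R_B$.

\begin{lemma}\label{renew}
Let $u_k:=\pr^0(X_k=0)$, $b_0:=1$, $b_k:=u_k-u_{k-1}$, and let $\tilde u$ be the convolution $u*b$. Then $\sum_k|b_k|<\infty$, and
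\[
\sup_{k\ge n/8}\bigl\{|u_k-m^{-1}|+|\tilde u_k-m^{-2}|\bigr\}+n^{-1}\sum_{k\le n}|\tilde u_k-m^{-2}|\lesssim\rho_n .
\]
\end{lemma}

\proof
The generating function of $b$ is $1/Q$, where $Q(s):=\sum_l\pr(\tau>l)s^l$ has no zeros in $|s|\le1$, and $Q(1)=m$. By Wiener's lemma, $\|b\|_1:=\sum_k|b_k|<\infty$. Taking the $\ell_1$-norm of the coefficients in
\[
\frac1{Q(e^{i\theta}s)}-\frac1{Q(s)}=\frac{Q(s)-Q(e^{i\theta}s)}{Q(s)\,Q(e^{i\theta}s)}
\]
gives, for $0\le\theta\le1/n$,
\[
\sum_k|b_k||e^{ik\theta}-1|\le\|b\|_1^2\sum_l\pr(\tau>l)|e^{il\theta}-1|\lesssim\rho_n .
\]
Averaging over these $\theta$ yields $\sum_k|b_k|(1\wedge k/n)\lesssim\rho_n$. The weight $1\wedge k/n$ is subadditive, so the same bound holds for $b*b$. Since $u$ and $\tilde u$ are the partial sums of $b$ and $b*b$, the lemma follows.
\ep

The next lemma supplies the smoothness. For a random number $J$ of cycles, put $\Sigma:=S_J-S_0$ and $\Xi:=W_{S_J}-W_{S_0}$.

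\begin{lemma}\label{extract}
Suppose that $\xi/\tau$ is not constant. There is a variable $J\le n/(4m)$, independent of $(X,Y)$, such that $\pr(\Sigma>n/2)\lesssim\rho_n$ and
\[
\|\law(\Sigma,\Xi)-\law(\Sigma,\Xi'+d\beta)\|=O(1/n).
\]
Here $\Xi'\equiv r\Sigma\pmod d$, and $\beta\sim\Bi(n',\frac12)$ is independent of $(\Sigma,\Xi')$, with $cn\le n'\le n$.
\end{lemma}

\proof
The point $(0,d)$ lies in the group generated by the support of $(\tau,\xi)$. Hence there are two nonempty lists of points of the support, of lengths $j_1$ and $j_2$ say, whose sums are $(l,w)$ and $(l,w+d)$. Form $J_0:=\lfloor n/\{4m(j_1\vee j_2)\}\rfloor$ consecutive blocks, each consisting of $j_1$ or $j_2$ cycles according to an independent fair coin. Let $J$ be the total number of cycles used.

The pairs (length, sum) of the blocks are independent and identically distributed, and take each of the two values above with probability at least some $p>0$. They can thus be generated by declaring each block special with probability $2p$, and giving the $i$-th special block the value $(l,w+d\beta_i)$, where the $\beta_i$ are independent fair bits. Take $n':=\lfloor pJ_0\rfloor$ and $\beta:=\sum_{i\le n'}\beta_i$, and let $\Xi'$ be the total sum with $\beta_1,\dots,\beta_{n'}$ set to zero. Then $\Xi=\Xi'+d\beta$ unless fewer than $n'$ blocks are special, and this has probability $O(1/n)$ by Chebyshev's inequality.

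Finally, $Jm\le n/4$. Truncation at $n$ and Chebyshev's inequality therefore give
\[
\pr(\Sigma>n/2\mid J)\le J\pr(\tau>n)+16Jn^{-2}\ex[\tau^2;\tau\le n]\lesssim\rho_n .
\]
\ep

From now on, except where the contrary is stated, we assume that
\begin{equation}\label{V}
\zeta:=\xi-\mu\tau\ \text{ satisfies }\ \ex\zeta=0\ \text{ and }\ 0<\sigma^2:=\ex\zeta^2/m<\infty
\end{equation}
for some $\mu\in\RR$. This is the condition for a nondegenerate central limit theorem for $(W_n-n\mu)/\sqrt n$; see Chen (1999) and Bednorz, Lata\l a \& \L atuszy\'nski (2008). It implies that $\xi/\tau$ is not constant. Put
\[
A:=W_{S_0}-\mu S_0,\qquad B:=\xi'-\mu\tau',\qquad V:=A+B,
\]
\[
\eta_n:=n\,\ex(1\wedge\zeta^4/n^2)+\ex(1\wedge V^4/n^2).
\]
We truncate the cycles at the event $G=G_n:=\{\tau\le n,\ |\zeta|\le\sqrt n\}$, and define
\[
\mu_n:=\frac{\ex[\xi;G]}{\ex[\tau;G]},\qquad \zeta_n:=\xi-\mu_n\tau,\qquad \sigma_n^2:=\frac{\ex[\zeta_n^2;G]}{\ex[\tau;G]} .
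\]
Since $n\pr(G^c)\to0$, the Cauchy--Schwarz inequality gives $\sqrt n\,\ex[|\zeta|;G^c]\to0$. Hence $\sqrt n(\mu_n-\mu)\to0$ and $\sigma_n^2\to\sigma^2$. In terms of the scaled variables
\[
t:=\tau/n,\qquad z:=\zeta/\sqrt n,\qquad x:=\zeta_n/\sqrt n,\qquad Z:=V/\sqrt n,
\]
we have $|x-z|\le t$ and
\begin{equation}\label{centre}
\ex[x;G]=\ex[x^2-\sigma_n^2t;G]=0 .
\end{equation}
The first order terms in our expansions are of size $\gamma_n$, and the remainders of size $\eps_n$, where
\[
\gamma_n:=\rho_n+\eta_n+n\,\ex[|z|^3+t|z|;G]+\ex(1\wedge Z^2),\qquad
\eps_n:=\rho_n+\sqrt{\rho_n\eta_n}+\gamma_n^2 .
\]
From \eqref{rho} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\begin{gathered}
n\,\ex[x^4;G]+n\pr(G^c)\lesssim\eta_n+\rho_n,\qquad n\,\ex[|x|^3+t|x|+t^2;G]\lesssim\gamma_n,\\
n\,\ex[tx^2+t^2;G]+n\,\ex[t;G^c,\,t\le1]\lesssim\eps_n .
\end{gathered}
\end{equation}

\begin{lemma}\label{absorb}
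We have $\eta_n\to0$ and $\gamma_n\to0$. For each $\alpha>0$ there is a $C_\alpha$ such that $\eps_n\le\alpha\eta_n+C_\alpha\rho_n$ for all large $n$.
\end{lemma}

\proof
Dominated convergence gives $\eta_n\to0$. For any $L>0$, the Cauchy--Schwarz inequality gives
\begin{gather*}
n\,\ex[t|z|;G]\le(\rho_n\ex\zeta^2)^{1/2},\qquad
n\,\ex[|z|^3;G]\le L^3n^{-1/2}+(\eta_n\ex[\zeta^2;|\zeta|>L])^{1/2},\\
\ex(1\wedge Z^2)\le L^2/n+(\eta_n\pr(|V|>L))^{1/2}.
\end{gather*}
Square these bounds, take $L$ large, and use $1/n\le\rho_n$.
\ep

We now compare one cycle with a normal increment of the same duration. For real $s\ge0$, put $K_s:=N_{s\sigma_n^2/n}$, and define
\begin{gather*}
c_1:=-m^{-1}\ex[\tau x;G],\qquad c_3:=\frac nm\ex[x^3-3\sigma_n^2tx;G],\\
\Psi:=\frac nm\ex\bigl[\delta_x-1-(xD+\tfrac12x^2D^2+\tfrac16x^3D^3)\mathbf 1_G;\ t\le1\bigr],\\
g_l:=\ex[\delta_xK_{l-\tau}-K_l;\ \tau\le l].
\end{gather*}
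By \eqref{small}, $|c_1|+|c_3|\lesssim\gamma_n$ and $\Psi=O_*(\eta_n+\rho_n)$.

\begin{lemma}\label{one}
Uniformly in $n/4\le s\le n$,
\begin{align}
\frac nm\ex[\delta_xK_{s-\tau}-K_s;\ \tau\le n/4]&=K_s(\tfrac16c_3D^3+\Psi)+O_*(\eps_n),\label{o1}\\
-\frac1m\ex[(\tau-1)(\delta_xK_{s-\tau}-K_s);\ \tau\le n/4]&=c_1K_sD+O_*(\eps_n),\label{o2}\\
\frac nm\ex[t\,\delta_xK_{s-\tau};\ \tau\le n/4]&=K_s+O_*(\gamma_n).\label{o3}
\end{align}
Moreover, for some fixed $q$, we have $\sum_{l\le n}|g_l|_q\lesssim\gamma_n$, and $|g_l|_q\lesssim\gamma_n/n$ for $n/8\le l\le n$.
\end{lemma}

\proof
For $\tau\le s$, \eqref{taylor} gives
\[
\delta_xK_{s-\tau}-K_s=
\begin{cases}
K_s\{\delta_x-1-\frac12\sigma_n^2tD^2(1+xD)\}+O_*(tx^2+t^2)&\text{on }G,\\
K_s(\delta_x-1)+O_*(t)&\text{on }G^c .
\end{cases}
\]
By \eqref{small}, the remainders contribute $O_*(\eps_n)$ to \eqref{o1}. The leading terms are $O_*(1)$, so their expectation can be extended from $\{\tau\le n/4\}$ to $\{\tau\le n\}$ at a cost of $O_*(\rho_n/n)$. Now \eqref{o1} follows from \eqref{centre}.

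The same difference is $xK_sD+O_*(x^2+t)$ on $G$, and $O_*(1)$ on $G^c$. Together with $\tau=nt$, \eqref{rho}, \eqref{centre} and \eqref{small}, this gives \eqref{o2}. It is also $O_*(1\wedge(|x|+t))$ everywhere, which gives \eqref{o3}.

Finally, on $G\cap\{\tau\le l\}$,
\[
\delta_xK_{l-\tau}-K_l=K_l\{xD+\tfrac12(x^2-\sigma_n^2t)D^2\}+O_*(|x|^3+t|x|+t^2).
\]
The expression in braces has expectation zero on $G$, so that
\[
|g_l|_q\lesssim\gamma_n/n+\ex[|x|+t;\ G,\ \tau>l].
\]
The last term is $O(\rho_n/n)$ for $l\ge n/8$, and its sum over $l\ge0$ is $n\,\ex[t|x|+t^2;G]\lesssim\gamma_n$.
\ep

\section{Main theorems}\label{main}

The incomplete cycles enter through $y_0:=\ex[Z\mid|Z|\le1]$, $\bar Z:=Z-y_0$, and
\begin{gather*}
c_2:=\ex[\bar Z^2;|Z|\le1],\qquad c_3':=\ex[\bar Z^3;|Z|\le1],\\
\Psi':=\ex\bigl[\delta_{\bar Z}-1-(\bar ZD+\tfrac12\bar Z^2D^2+\tfrac16\bar Z^3D^3)\mathbf 1_{\{|Z|\le1\}}\bigr].
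\end{gather*}
By Jensen's inequality, $y_0^2+c_2+|c_3'|\lesssim\gamma_n$ and $\Psi'=O_*(\eta_n)$. Put
\[
\Pi_k:=1+c_1D+\tfrac12c_2D^2+\tfrac16(c_3'+kc_3/n)D^3 .
\]
For each character $\chi$ of $\ZZ/d\ZZ$, let
\[
P_k^\chi:=\ex\bigl[\chi(W_k-rk)\,\delta_{(W_k-\mu_nk)/\sqrt n}\bigr],\qquad P_k:=P^1_k .
\]
The effect of periodicity is measured by
\[
\omega_n:=\sum_{\chi\ne1}\Bigl\{|\ex\chi(R_A)|+\ex\Bigl(1\wedge\frac{|A|}{\sqrt n}\Bigr)\Bigr\}
\Bigl\{|\ex\chi(R_B)|+\ex\Bigl(1\wedge\frac{|B|}{\sqrt n}\Bigr)\Bigr\},
\]
which is zero when $d=1$.

\begin{lemma}\label{mainlem}
Uniformly in $n/2\le k\le n$,
\begin{gather*}
P_k=\delta_{y_0}K_k\{\Pi_k+\Psi'+(k/n)\Psi\}+O_*(\eps_n),\\
P_k^\chi=O_*(\eps_n+\omega_n)\qquad(\chi\ne1).
\end{gather*}
Also, $\ex\chi(W_n-rn)\to\ex\chi(R_A)\,\ex\chi(R_B)$ for every $\chi$.
\end{lemma}

\proof
The first step is to expand the renewal measure. Let
\[
U_k:=\ex^0[\delta_{(W_k-\mu_nk)/\sqrt n};\ X_k=0],\qquad F_k:=\ex[\delta_x;\ \tau=k].
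\]
Sequences of measures are multiplied by convolution in the index as well, so that $U=(1-F)^{-1}$. For a scalar sequence such as $b$, write $b^\circ:=(b_kK_k)_{k\ge0}$. This map is multiplicative, because $K_jK_k=K_{j+k}$. With $K:=(K_k)_{k\ge0}$ and $F^\circ:=(\pr(\tau=k)K_k)_{k\ge0}$, we thus have
\[
u^\circ=(1-F^\circ)^{-1}=Kb^\circ,\qquad (F-F^\circ)K=g .
\]
Put $H:=(F-F^\circ)u^\circ=g\,b^\circ$. Then $(1-F)u^\circ=1-H$, so that $U=u^\circ+UH$. Iterating once gives the exact identity
\begin{equation}\label{resolvent}
U=u^\circ+\tilde u^\circ g+UH^2 .
\end{equation}

Let $n/4\le k\le n$. By Lemmas \ref{renew} and \ref{one}, $\sum_{l\le n}|H_l|_q\lesssim\gamma_n$. Each $U_j$ has mass at most $1$, so $(UH^2)_k=O_*(\gamma_n^2)$. In the sum $(\tilde u^\circ g)_k=\sum_{l\le k}\tilde u_{k-l}K_{k-l}g_l$, we may replace $\tilde u_{k-l}$ by $m^{-2}$ with an error of $O_*(\rho_n\gamma_n)$. Indeed, for $l\le n/8$ we use the uniform bound on $\tilde u$ and the summed bound on $g$, and for $l>n/8$ we do the reverse. Since also $u_k=1/m+O(\rho_n)$, and
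\[
\sum_{l\le k}K_{k-l}g_l=\ex[(k-\tau+1)(\delta_xK_{k-\tau}-K_k);\ \tau\le k],
\]
it follows from \eqref{rho}, \eqref{o1} and \eqref{o2} that
\begin{equation}\label{core}
mU_k=\cK_k+O_*(\eps_n),\qquad \cK_k:=K_k\{1+c_1D+(k/n)(\tfrac16c_3D^3+\Psi)\}.
\end{equation}

The second step is to attach the incomplete cycles. Let $n/2\le k\le n$. By \eqref{split},
\[
P_k^\chi=\ex\bigl[\chi(R_A+R_B)\,\delta_{Z^*}\,mU_{k-S_0-\tau'};\ S_0+\tau'\le k\bigr]+O_*(\pr(S_0>k)),
\]
where $Z^*:=\{W_{S_0}+\xi'-\mu_n(S_0+\tau')\}/\sqrt n$ satisfies $|Z^*-Z|\le(S_0+\tau')/n$. The event $\{S_0+\tau'>n/4\}$ has probability $O(\rho_n)$. On its complement we use \eqref{core} and $\cK_{k-j}-\cK_k=O_*(j/n)$. In view of \eqref{rho}, this gives
\begin{equation}\label{factor}
P_k^\chi=\ex[\chi(R_A)\delta_{A/\sqrt n}]\;\ex[\chi(R_B)\delta_{B/\sqrt n}]\;\cK_k+O_*(\eps_n).
\end{equation}
For $\chi\ne1$, the product of the first two factors is $O_*(\omega_n)$. For $\chi=1$, it is
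\[
\law(Z)=\delta_{y_0}(1+\tfrac12c_2D^2+\tfrac16c_3'D^3+\Psi'),
\]
and the cross terms in its product with $\cK_k$ are $O_*(\gamma_n^2)$. The last assertion follows by taking total masses in \eqref{factor}.
\ep

The approximate cumulants of $W_n$ can be read off from the lemma. With $\bar V:=\sqrt n\,\bar Z$, they are
\begin{align*}
a_n&:=n\mu_n+\sqrt n(y_0+c_1)=n\mu_n+\ex[V\mid|V|\le\sqrt n]-m^{-1}\ex[\tau\zeta_n;G],\\
v_n&:=n(\sigma_n^2+c_2)=n\sigma_n^2+\ex[\bar V^2;|V|\le\sqrt n],\\
\kappa_n&:=n^{3/2}(c_3+c_3')=nm^{-1}\ex[\zeta_n^3-3\sigma_n^2\tau\zeta_n;G]+\ex[\bar V^3;|V|\le\sqrt n].
\end{align*}
As in the introduction, let
\[
M_n(a,v):=1\wedge\Bigl(\frac{|a-a_n|}{\sqrt n}+\frac{|v-v_n|}n\Bigr),\qquad
\Delta_n(a,v):=\eta_n+\frac{|\kappa_n-v_n|}{n^{3/2}}+M_n(a,v).
\]

\begin{theorem}\label{T1}
Assume \eqref{V}, and let $X_0$ have any distribution. There are constants $c,C>0$ such that, for all large $n$, all $a\in\RR$ and all $v\ge0$,
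\begin{align*}
c\,\Delta_n(a,v)-C\rho_n&\le d_K\bigl(\law(W_n),\TP(a,v)\bigr)\\
&\le\|\law(W_n)-\TP(a,v)\|\le C\{\Delta_n(a,v)+\rho_n+\omega_n\}.
\end{align*}
Furthermore, $\inf_{a,v}\|\law(W_n)-\TP(a,v)\|\to0$ if and only if $R_A+R_B$ is uniformly distributed modulo $d$.
\end{theorem}

\proof
We use the centre $w_0=n\mu_n$, and write $\cE_k:=\delta_{y_0}K_k\Pi_k$ and $M:=M_n(a,v)$.

\smallskip
\emph{Step 1: an expansion in total variation.} We show that
\begin{equation}\label{edge}
\|\law(W_n)-[\cE_n]\|\lesssim\eta_n+\rho_n+\omega_n .
\end{equation}
Delete the first $J$ cycles, with $J$ as in Lemma \ref{extract}. The remaining process $W^*$ is distributed as $W$, and is independent of $(\Sigma,\Xi)$. If $S_0+\Sigma\le n$, then $W_n=\Xi+W^*_{n-\Sigma}$. So, up to $O(\rho_n)$ in total variation, $\law(W_n)$ is the law of $\Xi'+d\beta+W^*_{n-\Sigma}$ on $\{\Sigma\le n/2\}$, where $(\Sigma,\Xi')$, $\beta$ and $W^*$ are independent.

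Condition on $(\Sigma,\Xi')$, and put $k:=n-\Sigma\ge n/2$. Let $\Lambda_0$ be the conditional law of $(\Xi'+d\beta-\mu_n\Sigma)/\sqrt n$, and let $\Lambda$ be the normal law with the same mean and variance. This variance is bounded away from $0$ and $\infty$. By \eqref{binom} and the identity $\sum_\chi\chi(y)=d\,\mathbf 1_{\{d\mid y\}}$, the conditional law of the sum is within $O(1/n)$ of the measure with masses
\[
\sum_\chi\chi(w-rn)\,[\Lambda P_k^{\bar\chi}]\{w\},\qquad w\in\ZZ .
\]
By Lemmas \ref{grid}, \ref{absorb} and \ref{mainlem}, this measure is within $O(\eta_n+\rho_n+\omega_n)$ of $[\Lambda\cE_k]$.

Each of the $n'$ scaled summands of $d\beta$ has the same first three moments as a normal variable, so $\Lambda-\Lambda_0=O_*(1/n)$. Write $\cE_k=K_{n/4}\tilde\cE_k$, where $\tilde\cE_k:=\delta_{y_0}K_{k-n/4}\Pi_k=O_*(1)$ for $n/4\le k\le n$. Lemma \ref{grid} then allows us to replace $\Lambda$ by $\Lambda_0$. Let $\Sigma_j$ and $T_j$ be the sums of the values of $\tau$ and of $x$ over the first $j$ cycles, and put
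\[
I_j:=\ex[\delta_{T_j}\tilde\cE_{n-\Sigma_j};\ \Sigma_j\le n/2].
\]
Removing the conditioning, and using Lemma \ref{extract} again, we have shown that
\begin{equation}\label{mid}
\Bigl\|\law(W_n)-\sum_j\pr(J=j)\,[K_{n/4}I_j]\Bigr\|\lesssim\eta_n+\rho_n+\omega_n .
\end{equation}

It remains to remove the cycles one at a time. For $n/2\le k\le n$, put $s:=k-n/4$. Since $\Pi_{k-\tau}=\Pi_k-\frac16tc_3D^3$, it follows from \eqref{o1} and \eqref{o3} that
\begin{align*}
\ex[\delta_xK_{s-\tau}\Pi_{k-\tau};\ \tau\le n/4]-K_s\Pi_k
&=\frac mn\bigl\{\tfrac16c_3K_sD^3(\Pi_k-1)+O_*(\eta_n+\rho_n+\gamma_n^2)\bigr\}\\
&=O_*\bigl((\eta_n+\rho_n)/n\bigr).
\end{align*}
Applying this with $k=n-\Sigma_j$ gives
\[
I_{j+1}-I_j=O_*\bigl((\eta_n+\rho_n)/n+\pr(\tau>n/4)+\pr(\Sigma_j\le n/2<\Sigma_{j+1})\bigr).
\]
Now sum over $j$, using $J\le n$ and $\pr(\Sigma>n/2)\lesssim\rho_n$. This yields $\sum_j\pr(J=j)I_j=\tilde\cE_n+O_*(\eta_n+\rho_n)$, and \eqref{edge} follows from \eqref{mid} and Lemma \ref{grid}.

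\smallskip
\emph{Step 2: the upper bound.} Put
\[
e_1:=\frac{a-a_n}{\sqrt n},\quad e_2:=\frac{v-v_n}n,\quad e_3:=\frac{v_n-\kappa_n}{n^{3/2}},\qquad
\Theta:=e_1D+\tfrac12e_2D^2+\tfrac16e_3D^3 .
\]
Suppose that $M\le M_0$, where $M_0<1$ is a small constant. Apply Lemma \ref{TPexp} with $y=y_0$, $s=\sigma_n^2$, $h_1=c_1+e_1$ and $h_2=c_2+e_2$. Since $|e_2|/\sqrt n\le M^2+1/n$, both conclusions of that lemma hold with $\nu=\cE_n+\delta_{y_0}K_n\Theta$ and error $O(\eps_n+M^2)$. Hence, by \eqref{edge},
\begin{equation}\label{lead}
\bigl\|\law(W_n)-\TP(a,v)+[\delta_{y_0}K_n\Theta]\bigr\|\lesssim\eta_n+\rho_n+\omega_n+M^2 .
\end{equation}
The upper bound now follows from Lemma \ref{grid}. It is trivial if $M>M_0$.

\smallskip
\emph{Step 3: the lower bound.} Write $d_K$ for the Kolmogorov distance in the theorem, and again suppose that $M\le M_0$. By Lemmas \ref{TPexp} and \ref{mainlem}, for bounded $\theta$, the characteristic functions of the two scaled distributions differ by
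\[
e^{i\theta y_0-\sigma_n^2\theta^2/2}(\hat\Psi+\hat\Psi'-\hat\Theta)(\theta)+O(\eps_n+M^2).
\]
So, by Lemma \ref{test}, for each fixed smooth $\psi$ with compact support,
\begin{equation}\label{dual}
\Bigl|\int(\hat\Psi+\hat\Psi'-\hat\Theta)(\theta)\psi(\theta)\,d\theta\Bigr|\lesssim d_K+\eps_n+M^2 .
\end{equation}
The choice $\psi=\psi_*$ removes all the terms in $\theta$, $\theta^2$ and $\theta^3$, and the terms that remain have the same sign. Therefore
\[
n\,\ex[1\wedge x^4;\ t\le1]+\ex(1\wedge\bar Z^4)\lesssim d_K+\eps_n+M^2 .
\]
Since $|z|\le|x|+t$ and $y_0^4\lesssim\gamma_n^2$, it follows from \eqref{rho} that $\eta_n\lesssim d_K+\eps_n+M^2$.

Next use \eqref{dual} with functions $\psi_1,\psi_2,\psi_3$ such that $\int\theta^j\psi_i(\theta)\,d\theta=\mathbf 1_{\{i=j\}}$ for $1\le i,j\le3$. Because $\Psi+\Psi'=O_*(\eta_n+\rho_n)$, each $|e_j|$ satisfies the same bound as $\eta_n$. Thus
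\[
\Delta_n(a,v)\le C_1(d_K+\eps_n+M^2).
\]
Choose $M_0\le1/(2C_1)$, and take $\alpha=1/(2C_1)$ in Lemma \ref{absorb}. Then $\frac12\Delta_n(a,v)\le C_1d_K+C\rho_n$, as required.

If $M>M_0$, it is enough to show that $d_K$ is bounded away from zero, because $\Delta_n$ is bounded. By Lemma \ref{mainlem}, $P_n$ converges weakly to $N_{\sigma^2}$. If $d_K\to0$ along some sequence of triples $(n,a,v)$, the scaled translated Poisson laws have the same limit. The moduli of their characteristic functions show that $v/n\to\sigma^2$, and it then follows that $(a-n\mu_n)/\sqrt n\to0$. So $M\to0$, which is a contradiction.

\smallskip
\emph{Step 4: convergence.} If $R_A+R_B$ is uniform, then $\ex\chi(R_A)\ex\chi(R_B)=0$ for all $\chi\ne1$. Hence $\omega_n\to0$, and the upper bound tends to zero at $(a_n,v_n)$. Conversely, suppose that the distance tends to zero for some sequence of parameters. The lower bound then forces $v\to\infty$, so $\TP(a,v)(\chi)\to0$ for $\chi\ne1$. By Lemma \ref{mainlem}, $\ex\chi(R_A)\ex\chi(R_B)=0$.
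\ep

We can now characterize the rate $n^{-1/2}$. Condition \eqref{V} is not assumed in the next theorem; it is part of the conclusion.

\begin{theorem}\label{T2}
Let $X$ be stationary, with $\pr(\tau>n)=O(n^{-3/2})$, and suppose that $\xi/\tau$ is not constant. Then the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\inf_{a,v}\|\law(W_n)-\TP(a,v)\|=O(n^{-1/2})$.
\item[\rm(b)] Condition \eqref{V} holds, $R_B$ is uniformly distributed modulo $d$, and, as $y,n\to\infty$,
\begin{gather*}
\pr(|\zeta|>y)=O(y^{-3}),\qquad \pr(|A|>y)+\pr(|B|>y)=O(y^{-1}),\\
\ex[\zeta^3-3\sigma^2\tau\zeta;\ G_n]=O(1).
\end{gather*}
\end{enumerate}
When they hold, $\|\law(W_n)-\TP(n\mu,n\sigma^2)\|=O(n^{-1/2})$. If in addition $\ex Y_1^2<\infty$, then \eqref{BL} holds if and only if $\var W_n=n\sigma^2+O(\sqrt n)$.
\end{theorem}

\proof
Note that $\rho_n=O(n^{-1/2})$. We first show that (a) implies \eqref{V}.

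Split $\pr(X_l\in\cdot\mid X_0)$ at the first and last visits to $0$, and compare it with the stationary law $\pi=m^{-1}\sum_j\pr^0(X_j\in\cdot\,,S_1>j)$. By Lemma \ref{renew},
\[
\ex\|\pr(X_l\in\cdot\mid X_0)-\pi\|\lesssim\pr(S_0>l/4)+\pr(\tau'>l/4)+\rho_l\lesssim l^{-1/2}.
\]
So functions bounded by $1$ of two stretches of $Y$, separated by a gap of length $l$, have covariance $O(l^{-1/2})$. Let $\alpha_n$ and $\lambda_n$ be the mean and variance of a translated Poisson law within $O(n^{-1/2})$ of $\law(W_n)$. Uniformly in $\theta$, we then have
\[
|\ex e^{i\theta W_k}|=e^{-\lambda_k(1-\cos\theta)}+O(k^{-1/2}),\qquad
\ex|e^{i\theta(W_l-\alpha_l)}-1|\le|\theta|\sqrt{\lambda_l}+O(l^{-1/2}).
\]
Take $L_n:=1\vee\max_{k\le n}\lambda_k/k$, $\theta:=(nL_n)^{-1/2}$ and $l:=\lceil\sqrt n\,\rceil$. For $n<k\le2n$, write $k=k_1+l+k_2$ with $n/4\le k_1,k_2\le n$. Discarding the middle stretch gives
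\[
|\ex e^{i\theta W_k}|\ge|\ex e^{i\theta W_{k_1}}|\,|\ex e^{i\theta W_{k_2}}|-O(n^{-1/4})\ge e^{-k/(2n)}-O(n^{-1/4}).
\]
Hence $\lambda_k(1-\cos\theta)\le k/(2n)+O(n^{-1/4})$, so that $L_{2n}\le L_n\{1+O(n^{-1/4})\}$. It follows that $L_n$ is bounded, and that $(W_n-\alpha_n)/\sqrt n$ is tight.

By stationarity and tightness, $\alpha_{j+k}-\alpha_j-\alpha_k=O(\sqrt{j+k})$. So $\alpha_{2^in}/(2^in)$ converges as $i\to\infty$, and its limit is within $O(n^{-1/2})$ of $\alpha_n/n$. This limit $\mu$ does not depend on $n$, since $\alpha_{2^in}=n\alpha_{2^i}+O(2^{i/2})$ for fixed $n$. Thus $(W_n-n\mu)/\sqrt n$ is tight.

Put $\zeta:=\xi-\mu\tau$, $s:=1-1/n$ and $\theta:=\theta_0/\sqrt n$. If $\theta_0>0$ is small enough, tightness gives the first, and \eqref{split} the second, of the inequalities
\[
\frac12\le\Bigl|(1-s)\sum_{k\ge0}s^k\,\ex e^{i\theta(W_k-k\mu)}\Bigr|\le o(1)+\frac{m(1-s)}{|1-\ex s^\tau e^{i\theta\zeta}|}.
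\]
Since $\ex(1-s^\tau)\le m/n$, we obtain $1-\ex e^{i\theta\zeta}=O(\theta^2)$ along this sequence of $\theta$. The real part and Fatou's lemma give $\ex\zeta^2<\infty$, and the imaginary part then gives $\ex\zeta=0$. As $\xi/\tau$ is not constant, \eqref{V} holds.

We may therefore use Theorem \ref{T1} in both directions. Since $R_A$ is distributed as $-R_B$, the sum $R_A+R_B$ is uniform exactly when $R_B$ is. Since $A$ and $B$ are independent, $\eta_n=O(n^{-1/2})$ is equivalent to the two tail conditions in (b). All these conditions are thus necessary for (a), and we now assume them. They give $\omega_n=O(n^{-1}\log^2n)$, and
\[
\pr(G^c)=O(n^{-3/2}),\qquad\ex[|\zeta|;G^c]=O(n^{-1}),\qquad\ex[\zeta^2+\tau;G^c]=O(n^{-1/2}).
\]
Hence $\mu_n-\mu=O(1/n)$, $|\zeta_n-\zeta|\lesssim\tau/n$ and $\sigma_n^2-\sigma^2=O(n^{-1/2})$. It follows that
\[
v_n=n\sigma^2+O(\sqrt n),\qquad\kappa_n=nm^{-1}\ex[\zeta^3-3\sigma^2\tau\zeta;G]+O(n).
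\]
By Theorem \ref{T1}, (a) is now equivalent to $\kappa_n=O(n)$, and this is the last condition in (b).

It remains to show that $a_n=n\mu+O(1)$. Let $h(y):=y\mathbf 1_{\{|y|\le\sqrt n\}}$. For any two variables $A_1,A_2$ with tails $O(1/y)$, however dependent,
\[
\ex|h(A_1+A_2)-h(A_1)-h(A_2)|\le3\sqrt n\,\pr(|A_1|\vee|A_2|>\sqrt n/2)=O(1).
\]
Apply this to $(A,B)$, and also to $(A,B'')$, where $B'':=\xi''-\mu\tau''$ is taken from \eqref{stat}. We have $\ex h(B'')=\ex h(B)+O(1)$ and $\ex h(A+B'')=m^{-1}\ex[\tau h(\zeta)]$. Therefore
\[
\ex h(V)=m^{-1}\ex[\tau h(\zeta)]+O(1)=m^{-1}\ex[\tau\zeta_n;G]+O(1).
\]
Also $\ex[V\mid|V|\le\sqrt n]=\ex h(V)+O(1)$, so that $a_n=n\mu+O(1)$. Consequently $M_n(n\mu,v)=O(n^{-1/2})$ if and only if $v=n\sigma^2+O(\sqrt n)$. Since $\ex W_n=n\mu$ whenever $Y_1$ is integrable, the last two assertions follow from Theorem \ref{T1}.
\ep

Under third moments, the constant in \eqref{BL} can be identified. Put
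\[
Y^*:=\sum_{S_0<i\le S_1}(1+|Y_i|),\qquad Y_0^*:=\sum_{1\le i\le S_0}(1+|Y_i|).
\]

\begin{theorem}\label{T3}
Suppose that $\ex(Y^*)^3<\infty$ and $\ex(Y_0^*)^2<\infty$, and that $\xi/\tau$ is not constant. If $d\ge2$, suppose also that $R_A$ and $R_B$ are both uniform modulo $d$. Then, with $\kappa:=m^{-1}\ex[\zeta^3-3\sigma^2\tau\zeta]$,
\[
\lim_{n\to\infty}\sqrt n\,\|\law(W_n)-\TP(\ex W_n,\var W_n)\|=\frac{1+4e^{-3/2}}{3\sqrt{2\pi}}\;\frac{|\kappa-\sigma^2|}{\sigma^3}.
\]
\end{theorem}

\noindent
For stationary $X$, the second moment condition follows from the first, by \eqref{stat}. For finite $E$, both conditions hold for every initial distribution if the $Y_i$ have finite third moments in each state.

\medskip
\proof
Here \eqref{V} holds, and $\ex B^2\lesssim\ex[\tau(Y^*)^2]<\infty$. So $\ex V^2<\infty$, $\rho_n+\omega_n=O(1/n)$ and $\eta_n=o(n^{-1/2})$. On $G^c$ we have $Y^*\ge c\sqrt n$, which gives $\mu_n-\mu=o(1/n)$ and $\sigma_n^2-\sigma^2=o(n^{-1/2})$. Hence
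\[
a_n=n\mu+\ex V-m^{-1}\ex[\tau\zeta]+o(1),\qquad v_n=n\sigma^2+o(\sqrt n),\qquad\kappa_n=n\kappa+o(n).
\]

To find the moments of $W_n$, note that \eqref{resolvent} is an algebraic identity. It remains true if we use $\mu,\sigma^2$ in place of $\mu_n,\sigma_n^2$, and omit the scaling. Then $g_l$ has mass zero, and its first two moments are $-\ex[\zeta;\tau>l]$ and $-\ex[\zeta^2-\sigma^2\tau;\tau>l]$. Both are absolutely summable in $l$. It follows that $(UH^2)_k$ has first moment zero and bounded second moment. So the first moment of $U_k$ tends to $-m^{-2}\ex[\tau\zeta]$, and its second moment is $\sigma^2ku_k+O(1)$.

Insert these values in \eqref{split}. We have $|W_n-n\mu|\lesssim Y_0^*$ on $\{S_0>n\}$, and $\ex[mu_{n-S_0-\tau'};\,S_0+\tau'\le n]=\pr(S_0\le n)=1-O(1/n)$. Therefore
\[
\ex W_n=n\mu+\ex V-m^{-1}\ex[\tau\zeta]+o(1),\qquad\var W_n=n\sigma^2+O(1).
\]
In \eqref{lead}, with $a=\ex W_n$ and $v=\var W_n$, we thus have $e_1,e_2=o(n^{-1/2})$ and $\sqrt n\,e_3\to\sigma^2-\kappa$, and the right side is $o(n^{-1/2})$. The required limit is hence $\frac16|\kappa-\sigma^2|\sigma^{-3}\int|\varphi'''|$. Finally, $\int|\varphi'''|=(2+8e^{-3/2})/\sqrt{2\pi}$.
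\ep

The last theorem shows that the conditions on the return times cannot be weakened. In it the chain is fixed, and the conditional distributions of the $Y_i$ vary.

\begin{theorem}\label{T4}
Let $X$ be stationary. Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\pr(\tau>n)=O(n^{-3/2})$.
\item[\rm(ii)] Whenever \eqref{V} holds and $d=1$, any sequence of translated Poisson laws within $O(n^{-1/2})$ of $\law(W_n)$ in $d_K$ is also within $O(n^{-1/2})$ in total variation.
\item[\rm(iii)] Condition {\rm(b)} of Theorem \ref{T2} always implies condition {\rm(a)}.
\end{enumerate}
Moreover, \eqref{BL} holds for all bounded summands with $d=1$ if and only if $\ex\tau^3<\infty$.
\end{theorem}

\proof
By Theorems \ref{T1} and \ref{T2}, (i) implies (ii) and (iii).

For the converses, let $Y_i+2\sim\Bi(4,\frac12)$ in state $0$. In the other states, let $Y_i$ be bounded, symmetrically distributed and even. Then \eqref{V} holds with $\mu=0$, and $d=1$. In state $0$ the parity of $Y_i$ is uniform, so
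\[
\ex(-1)^{W_n}=\pr(X_i\ne0,\ 1\le i\le n)=m^{-1}\ex(\tau-n)^+\ge m^{-1}n\,\pr(\tau>2n).
\]
Suppose that some sequence $\TP(a,v)$ is within $O(n^{-1/2})$ of $\law(W_n)$ in total variation. By Theorem \ref{T1}, $v\sim n\sigma^2$. The mean of $(-1)^w$ under $\TP(a,v)$ is then exponentially small, and (i) follows.

Now make two choices in the states other than $0$. First, take $Y_i=0$ there. Then $\zeta$, $A$ and $B$ are bounded, so (b) holds, and (iii) implies (i). Second, let $Y_i$ take the values $-2,0,2$ with probabilities $\frac18,\frac34,\frac18$. Then $Y_i$ has mean $0$ and variance $1$ in every state. The Berry--Esseen theorem, applied conditionally on $X$, gives $d_K(\law(W_n),\TP(0,n))=O(n^{-1/2})$. So (ii) implies (i).

If $\ex\tau^3<\infty$, then Theorem \ref{T3} gives \eqref{BL} for all bounded summands with $d=1$. Conversely, if \eqref{BL} holds for all such summands, the examples above give (i), so that Theorem \ref{T2} applies. Let $Y_i$ be a fair bit in state $0$, and zero elsewhere. Then $d=1$ and $\zeta=\xi-\tau/(2m)$, with $\xi\in\{0,1\}$. By (b), $\ex\tau^2<\infty$, and so $\ex[\zeta^3;G_n]=O(1)$. Since $\zeta\le1$, monotone convergence gives $\ex\tau^3<\infty$.
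\ep

We finish by comparing these results with earlier work. Theorem \ref{T3} contains the rate assertions of Barbour \& Lindvall (2006, Theorems 4.2--4.4), once their aperiodicity condition is replaced by $d=1$. The step at fault in their argument is the passage from (3.7) to (3.8), in the numbering of the arXiv version. There, sums from two copies of the chain are subtracted over a common time interval, and the difference can be periodic even though $\xi$ is not. Their three state example with scores $3,1,1$ is affected. Its cycles are $(1,3)$ and $(3,5)$, so that $d=4$, and $R_B$ takes only the values $0$ and $2$. By Theorem \ref{T1}, the distance does not tend to zero.

For finite state spaces, total variation approximations were also given by \v Cekanavi\v cius \& Mikalauskas (1999), using signed measures, and by Barbour \& Xia (2019), for occupation vectors. Dolgopyat \& Hafouta (2022) obtained local expansions of all orders for bounded functionals of uniformly elliptic, possibly inhomogeneous, chains. For countable chains, Bolthausen (1980) proved the rate $O(n^{-1/2})$ for normal approximation in $d_K$, assuming in the stationary case that $\ex(Y^*)^3<\infty$. Guo \& Peterson (2019) obtained the rate $O(n^{-\delta/2})$ in $d_K$ from moments of order $2+\delta$. Hipp (1985) and Malinovskii (1987) derived expansions under higher moments. These regenerative results give sufficient conditions. In comparison, Theorem \ref{T1} bounds the error from both sides, in total variation, with only $\ex\tau$ and $\ex\zeta^2$ assumed finite. Its proof uses nothing about $X$ beyond the independence of the cycles. It therefore holds for any delayed regenerative integer valued sequence that satisfies \eqref{V} and has aperiodic cycle lengths of finite mean.

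The term $\rho_n$ cannot be removed from either side of \eqref{two}. For the upper bound, this is shown by the first example in the proof of Theorem \ref{T4}, in which $\Delta_n(a_n,v_n)=O(n^{-1/2})$ for every chain. For the lower bound, let the $Y_i$ be fair bits independent of $X$. The distance in \eqref{BL} is then $O(n^{-1/2})$ for every chain, whereas $\eta_n\ge c\,n\pr(\tau>n)$. Thus, for chains with heavier tails than in Theorem \ref{T4}(i), the conditions in Theorem \ref{T2}(b) are neither sufficient nor necessary. We have not tried to make the constants in Theorem \ref{T1} explicit, and we have not determined the order of the error when $\ex\zeta^2=\infty$.

\end{document}
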